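# Boundaries of random quotients: annular connectivity, dimension, and the Nöbeling curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Talbott proved that a random few-relator quotient of a hyperbolic space has linearly connected boundary, provided the action is "action path-connected". Under a weaker hypothesis, and for up to exponentially many relators, we prove that the boundary is also annularly linearly connected. With no connectivity hypothesis on the action, the boundary is still connected and has no cut points, but an example shows that it need not be linearly connected. We also prove a new dimension bound and a general criterion for the boundary to be the Nöbeling curve.

## 1. Results

Throughout, $G$ is a finitely generated group with no nontrivial finite normal subgroup. It acts coboundedly and non-elementarily on a countable connected hyperbolic graph $X$ with base vertex $o$. It contains a loxodromic WPD element $\gamma$: for every $C$ there is $e>0$ such that only finitely many elements move both $o$ and $\gamma^eo$ by at most $C$.

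Fix finitely many finitely supported probability measures, each generating $G$ as a semigroup. Let $w_1,\dots,w_k$ be the $n$-th positions of independent random walks, each driven by one of these measures. Put
$$N=\langle\!\langle w_1,\dots,w_k\rangle\!\rangle,\qquad \bar G=G/N,\qquad \bar X=X/N,\qquad Y=\partial\bar X,$$
and let $\rho$ be a visual metric on $Y$.

A *path in $G$* is an edge path in the Cayley graph of a finite generating set. Its *trace* is its image under $g\mapsto go$. It *joins $x$ to $y$ up to $R$* if its trace starts within $R$ of $x$ and ends within $R$ of $y$.

### Previous results

Random quotients of free groups have Menger curve boundary, by Champetier [Ch] and Dahmani–Guirardel–Przytycki [DGP]. Hyperbolicity in the present model is studied in [ABMNR].

The best results on $Y$ that I know are those of Choi and Talbott [CT]. They fix $k$ and assume that the action is *action path-connected*: any two vertices are joined by the trace of a bounded-step sequence in $G$, and this trace is a uniform unparametrized quasigeodesic. They prove that asymptotically almost surely (a.a.s.):

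- $Y$ is linearly connected (their main theorem);
- $1\le\dim Y\le\dim\partial X+1$;
- $Y$ is the Nöbeling curve if $G$ is relatively hierarchically hyperbolic with "dense unbounded domains" and its maximal domain $X$ is a quasi-tree, or more generally has zero-dimensional boundary.

### New results

Call the action *boundedly connected* if there are $R$ and a nondecreasing function $\kappa$ such that any $x,y\in X$ are joined up to $R$ by a path with trace in the ball $B(x,\kappa(d(x,y)))$. The trace need not follow a geodesic. Action path-connected actions are boundedly connected.

Call the action *connected at infinity* if there is $R$ such that, for every finite $E\subset G$, any $x,y\in X$ are joined up to $R$ by a path in $G\setminus E$ with trace within $R$ of $[x,y]$. This also implies bounded connectivity. Neither definition depends on the finite generating set.

The *capacity dimension* of a metric space $Z$ satisfies $\operatorname{cdim}Z\le\nu$ if there is $b>0$ such that, for all small $r$, the space $Z$ is covered by $\nu+1$ families, each consisting of sets of diameter at most $r$ at mutual distance at least $br$.

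**Theorem A.** There is $c>0$ such that, if $1\le k\le e^{cn}$ and $m\geq1$ is fixed, then a.a.s. $\bar X$ is hyperbolic and the following hold.

1. For every $Z\subset Y$ with $|Z|\le m$, the space $Y\setminus Z$ is nonempty and connected.
2. If the action is boundedly connected, there is $K$ with the following property. For every $Z\subset Y$ with $|Z|\le m$, any $\xi,\eta\in Y\setminus Z$ are joined by a path $\beta$ with
$$\operatorname{diam}\beta\le K\rho(\xi,\eta),\qquad \rho(\zeta,\beta)\ge K^{-1}\rho(\zeta,\{\xi,\eta\})\quad(\zeta\in Z).$$
3. $1\le\dim Y\le\max\{1,\operatorname{cdim}\partial X\}$.
4. If the action is connected at infinity and $\dim Y=1$, then $Y$ is the Nöbeling curve.

**Theorem B.** The free group of rank four has a vertex-transitive non-elementary action on a countable tree, with a loxodromic WPD element, such that for every fixed $k$ the space $Y$ is a.a.s. not linearly connected.

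The case $Z=\emptyset$ of part 2 already contains the main theorem of [CT]. The case $|Z|=1$ gives *annular linear connectivity* in the sense of Mackay [Ma], so $Y$ has no local cut points. Part 1 needs no extra hypothesis, while Theorem B shows that part 2 needs one.

Part 3 lowers the bound of [CT] by one whenever $\operatorname{cdim}\partial X=\dim\partial X\ge1$. This includes Cayley graphs of hyperbolic groups that are not virtually free [BL], and curve graphs of spheres with at least five punctures [BB, Ga]. Part 4 uses neither a hierarchical structure nor a quasi-tree. For example:

**Corollary C.** Let $G$ be the mapping class group of the sphere with $p\ge5$ punctures, acting on its curve graph. Then a.a.s. $\dim Y\le p-4$. For $p=5$, a.a.s. $Y$ is the Nöbeling curve.

**Credit for methods.** Pushing paths to infinity goes back to Bestvina–Mess [BM] and Champetier, and filling gaps iteratively is as in Bonk–Kleiner [BK]. From [CT] I take three ideas: the modified projections of [BBFS], the observation that at most two directions lead back to a base point, and the use of the Nöbeling characterization as in [HP]. Lemma 3.1(d) is a Greendlinger lemma; compare [De, DGO, CM, CT]. The use of two scales in Section 6 follows the usual proof of union theorems for dimension. No result of [CT] is used in the proofs.

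## 2. Conventions and probabilistic input

We identify $X$ with its vertex set and let $\delta\ge1$ be a hyperbolicity constant. Write $|y|=d(o,y)$, and write $(x\cdot y)_z$ for the Gromov product in $X$. A point and its image in $\bar X$ get the same name. In $\bar X$ the distance is $\bar d(x,y)=d(x,Ny)$ and the Gromov product is $\langle x,y\rangle_z$. Constants implied by $O(\cdot)$ are absolute.

If $w_i$ has translation length $L_i>0$, choose $\alpha_i:\mathbb R\to X$ with
$$d(\alpha_i(s),\alpha_i(t))=|s-t|+O(\delta),\qquad \alpha_i(t+L_i)=w_i\alpha_i(t).$$
The *axes* are the translates $A=g\alpha_i$, indexed by $i$ and the coset $g\langle w_i\rangle$, and parametrized up to translation. Put $r_A=gw_ig^{-1}$, $L_A=L_i$, $L=\min L_i$ and $L^+=\max L_i$.

We use two standard facts about nearest-point projection. If $x$ projects to $A(t)$, then
$$d(x,A(s))=d(x,A)+|s-t|+O(\delta).\tag{2.1}$$
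If the projections of $x$ and $y$ are more than a suitable $O(\delta)$ apart, then $[x,y]$ passes $O(\delta)$-close to every point of $A$ between them.

Let $(z_s)$ be one of our random walks. We use these results of Maher and Tiozzo.

- **(W1)** [MT1, MT2] Almost surely $z_so$ converges to a point of $\partial X$. Both $|z_so|$ and the translation length of $z_s$ are almost surely $\ell s+o(s)$, where $\ell>0$. This does not need WPD.
- **(W2)** [MT1, Theorem 1.4; MT2, the estimates for $E(w_n)$ and the fellow travelling constant] There is $\ell_0>0$ such that, for each $\varepsilon>0$, the following holds outside an event exponentially small in $n$. The translation length of $z_n$ is at least $\ell_0n$. For $g\notin\langle z_n\rangle$, the $g$-translate of its axis projects to that axis with diameter at most $\varepsilon n$.
- **(W3)** [MT2, the non-matching estimate] Fix $C$. For a geodesic of length $s$, the probability that one of its translates lies within $C$ of the subsegment $[t,t+s]$ of $[o,z_no]$ is exponentially small in $s$, uniformly in the geodesic, $t$ and $n$.

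Fix a sufficiently small absolute constant $\lambda>0$ and put $\Delta=\lambda\ell_0n$, with one $\ell_0$ serving for all the measures.

**Lemma 2.1.** There is $c>0$ such that, if $k\le e^{cn}$, then a.a.s. $\Delta\le\lambda L$ and the projection of any axis to any other has diameter at most $\Delta$.

*Proof.* The geodesic $[o,w_io]$ follows a full period of $\alpha_i$. Suppose a translate of $\alpha_j$, $j\ne i$, has projection of diameter more than $\Delta$ to $\alpha_i$. Then subsegments of $[o,w_io]$ and $[o,w_jo]$ of length $\lfloor\Delta/5\rfloor$ have $O(\delta)$-close translates. Condition on $w_j$ and apply (W3) to the polynomially many positions of these subsegments. The event is exponentially unlikely. Now use (W2) and a union bound over $i,j$. ∎

We assume this conclusion from now on. Since $\Delta\to\infty$, we also assume that each constant independent of $n$ that occurs below is at most $\Delta$.

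## 3. A fundamental domain

An *object* is a vertex or an axis. For an object $y\ne A$, let $\pi_A(y)\subset\mathbb R$ be the set of parameters of its nearest-point projection to $A$. Associate a one-point space to each vertex. By Lemma 2.1, these data satisfy the usual projection axioms with constant $O(\Delta)$; see [BBF, Proposition 3.1].

By [BBFS, Theorem 4.1 and Lemma 4.13], there are equivariant projections $\pi'_A(y)$, within $O(\Delta)$ of $\pi_A(y)$, with this property: if $\operatorname{diam}(\pi'_B(A)\cup\pi'_B(y))$ exceeds a certain $O(\Delta)$, then $\pi'_A(y)=\pi'_A(B)$. Define the *angle*
$$\theta_A(x,y)=\bigl(\inf\pi'_A(y)-\inf\pi'_A(x)\bigr)/L_A .$$
It has the following properties.

**(A1)** Angles are additive and $G$-invariant, and $\theta_A(x,r_Ay)=\theta_A(x,y)+1$. For given $x,y$, only finitely many $A$ have $|\theta_A(x,y)|\ge.01$.

**(A2)** If $|\theta_B(A,y)|\ge.01$, then $\theta_A(B,y)=0$.

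**(A3)** For vertices $x,y$,
$$d(x,y)\le d(x,A)+|\theta_A(x,y)|L_A+d(A,y)+O(\Delta),$$
with equality up to $O(\Delta)$ if $|\theta_A(x,y)|\ge.01$.

**(A4)** Let $x$ be a vertex. Suppose $A\ne B$, $d(x,A)\le d(x,B)$ and $|\theta_A(x,y)|,|\theta_B(x,y)|\ge.02$. Then
$$\theta_A(B,y)=\theta_B(x,A)=0,\qquad d(x,B)\ge d(x,A)+|\theta_A(x,y)|L_A-O(\Delta).$$

To prove (A4), note that one of $|\theta_B(A,y)|$ and $|\theta_B(x,A)|$ is at least $.01$. In the first case, apply (A2) twice and then (A3). The second case gives the conclusion with $A$ and $B$ exchanged, contradicting $d(x,A)\le d(x,B)$.

Put $\Theta_A(y)=\theta_A(o,y)$ and $I=(-\frac12,\frac12]$. Let $\mathcal F$ be the set of objects $y$ with $\Theta_A(y)\in I$ for all axes $A\ne y$. Let $F$ be the set of vertices in $\mathcal F$, and $\mathcal B$ the set of axes in $\mathcal F$. For $B\in\mathcal B$ put $H_B=\{y\ne B:\Theta_B(y)\notin I\}$.

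**Lemma 3.1.**

(a) The sets $H_B$ partition the objects outside $\mathcal F$.

(b) Let $y\in F$, and let $u\in H_B$ satisfy $|\Theta_A(u)|\le|\Theta_A(y)|+.01$ for all $A\ne u$. Then no $A\ne B$ with $|A|\ge|B|$ has $|\Theta_A(u)|\ge.03$. Moreover $r_B^{\mp1}u\in\mathcal F$, where $\pm$ is the sign of $\Theta_B(u)$.

(c) $N$ acts freely on $X$, and each orbit meets $F$ exactly once.

(d) For $x\in X$ and $h\in N\setminus\{1\}$, some axis $A$ has $|\theta_A(x,hx)|\ge.96$.

The inequality assumed in (b) holds when $u$ is adjacent to $y$, is an axis through $y$, or lies on $[o,y]$.

*Proof.* (a) For $y\notin\mathcal F$, choose $B$ with $\Theta_B(y)\notin I$ and $|B|$ minimal. Suppose $\Theta_A(B)\notin I$. Then $|A|<|B|$ by (A3), and $\theta_B(o,A)=0$ by (A2). So $|\theta_B(A,y)|\ge\frac12$, and (A2) gives $\Theta_A(y)=\Theta_A(B)\notin I$, contradicting minimality. Hence $B\in\mathcal B$.

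If $y\in H_A\cap H_B$ with $A\neq B$ and $|A|\le|B|$, then (A4) gives $\Theta_A(B)=\Theta_A(y)\notin I$, which is impossible.

(b) If such an $A$ existed, (A4) applied to $u$ and to $y$ would give $\Theta_B(u)=\Theta_B(A)=\Theta_B(y)\in I$.

Now let $v=r_B^{\mp1}u$. Then $\Theta_B(v)\in I$ and $|\Theta_B(v)|\ge.49$. Suppose $v\in H_A$. Since $B\in\mathcal B$, (A4) forces $|A|>|B|$, and then $\Theta_B(A)=\Theta_B(v)$ and $|\theta_A(B,v)|\ge\frac12$. So $A'=r_B^{\pm1}A$ satisfies
$$\Theta_B(A')=\Theta_B(u),\qquad|\theta_{A'}(B,u)|\ge\tfrac12 .$$
The equality gives $|A'|>|B|$ and $\theta_{A'}(o,B)=0$. Thus $|\Theta_{A'}(u)|\ge\frac12$, contradicting the first assertion.

(c) Let $N_0=\langle r_B:B\in\mathcal B\rangle$. By (b), $N_0F$ is closed under adjacency, so it equals $X$. By (b) again, every axis lies in $N_0\mathcal B$. Hence $N_0=N$.

Write $h\ne1$ as $r_{B_1}^{j_1}\cdots r_{B_p}^{j_p}$, with $B_i\in\mathcal B$, $B_i\ne B_{i+1}$ and $j_i\ne0$. A nonzero power of $r_B$ maps $X\setminus H_B$ into $H_B$. So (a) gives $hF\subset H_{B_1}$.

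(d) The base point was arbitrary, so take $x=o$. In the expression above, choose $i$ with $|B_i|$ maximal and write $h=gr_{B_i}^{j_i}g'$. Then
$$\theta_{gB_i}(o,ho)=j_i+\Theta_{B_i}(g'o)-\Theta_{B_i}(g^{-1}o).$$
Each of $g'o$ and $g^{-1}o$ equals $o$ or lies in $H_A$ for $A=B_{i\pm1}$. If its angle at $B_i$ had size at least $.02$, then (A4) would give $\Theta_A(B_i)\notin I$. ∎

Call a vertex $y$ *$s$-reduced from $x$* if $|\theta_A(x,y)|\le s$ for all $A$. We omit "from $x$" when $x=o$. Applying $r_A^{\pm1}$ and (A3) shows that
$$d(x,y)\le\bar d(x,y)+L/50\ \Longrightarrow\ y\text{ is $.52$-reduced from }x.\tag{3.1}$$

**Lemma 3.2.**

(a) $\bar X$ is hyperbolic.

(b) Let $q_1,q_2,q_3$ be distinct points of one $N$-orbit, all $.7$-reduced from $x$. Their three pairwise Gromov products at $x$ do not lie in an interval of length $L/10$.

(c) If $y$ is $.6$-reduced and $\bar d(y,p)\le P$, there is a $.7$-reduced $q\in Np$ with $d(y,q)\le7P+3(|y|-\bar d(o,y))$.

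*Proof.* (a) Suppose a nonconstant closed edge path in $\bar X$ is a $2L^+$-local geodesic. Its lift is a local geodesic in $X$, so it has distinct endpoints $x,hx$ and is $O(\delta)$-close to $[x,hx]$ [BH, III.H.1.13]. By Lemma 3.1(d), it has a subpath of length at most $2L^+$ that follows an axis $A$ for distance $.9L_A+O(\Delta)$. The ends of this subpath are at most $.1L_A+O(\Delta)$ apart in $\bar X$, a contradiction.

So every loop can be shortened across a loop of bounded length. This gives a linear isoperimetric inequality, and hence hyperbolicity [BH, III.H.2.9].

(b) By Lemma 3.1(d), for $i\neq j$ there is an axis $A_{ij}$ at which the angles from $x$ to $q_i$ and to $q_j$ have opposite signs and size at least $.26$. By (A3), $d(x,A_{ij})=(q_i\cdot q_j)_x+O(\Delta)$. If the three products lay in such an interval, (A4) would force the three axes to coincide. But three numbers cannot have pairwise opposite signs.

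(c) Let $q\in Np$ minimize $d(y,q)+3|q|$. If $|\Theta_A(q)|>.7$, then $|\theta_A(y,q)|>.1$. By (A3), one of $r_A^{\pm1}$ then lowers $|q|$ by at least $.39L_A$ and raises $d(y,q)$ by at most $1.01L_A$. This contradicts minimality.

Comparing with a point of $Np$ within $P$ of $y$ gives $d(y,q)+3|q|\le4P+3|y|$. Finally, $|q|\ge\bar d(o,y)-P$. ∎

## 4. Pushing edges away from several points

Let $S$ be the support of the measure driving $w_1$, and put $\sigma=\max_{a\in S}|ao|$. Choose $2m+3$ conjugates of $\gamma$ with distinct attracting points $\omega_i$. For a large constant $D$, independent of $n$, put
$$U_i=\{z\in X:(z\cdot\omega_i)_o\ge D\},\qquad \Omega=\{a\omega_i:a\in S\cup\{1\},\ 1\le i\le 2m+3\}.$$
The letter $C$ denotes constants independent of both $D$ and $n$. Points of different sets $U_i$ have Gromov product at $o$ at most such a constant $C_0$.

Let $z_0,\dots,z_n$ be the walk defining $w_1$. Extend it to all integer times by $z_{s+n}=w_1z_s$.

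**Lemma 4.1.**

(a) For a suitable origin on $\alpha_1$, we have $\max_sd(z_so,\alpha_1(sL_1/n))=o(n)$ in probability.

(b) There are $T$ and elements $u_i,v_i\in G$, independent of $n$, such that a.a.s. the following holds. For all $i,j$ and every word $a$ in $S$ of length $e\le1$, there is $s_0$ such that $z'_s=z_{s_0}^{-1}z_{s_0+s}$ satisfies
$$z'_{-T}=u_i,\qquad z'_e=a,\qquad z'_{e+T}=av_j,$$
$$z'_so\in U_i\ \ (-n/4\le s\le-T),\qquad z'_so\in aU_j\ \ (e+T\le s\le n/4).$$

*Proof.* (a) Apply (W1) to the walk and to its reflection. Uniformly for $0\le s\le n$, we get $|z_so|=\ell s+o(n)$ and $d(z_so,z_no)=\ell(n-s)+o(n)$. So $z_so$ is $o(n)$-close to the point of $[o,w_1o]$ at distance about $\ell s$ from $o$. Since $L_1=\ell n+o(n)$ and $|w_1o|=L_1+2d(o,\alpha_1)+O(\delta)$, this geodesic is $o(n)$-close to a period of $\alpha_1$.

(b) The support of the hitting measure is nonempty, closed and $G$-invariant, so it contains every $\omega_j$. Thus, with positive probability, the walk eventually stays in $U_j$. Choose $T$ and $v_j$ so that, with positive probability, it is at $v_j$ at time $T$ and its trace stays in $U_j$ from then on. Choose $u_i$ in the same way for the reflected walk, with a common $T$.

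For a two-sided walk, the past, the first $e$ steps and the remaining future are independent. So each required pattern has positive probability. By ergodicity, a.a.s. each of the finitely many patterns occurs at some $s_0\in[n/3,2n/3]$. ∎

Assume (b), and assume that the error in (a) is at most $\Delta$. The rest of the proof of Theorem A is deterministic.

Let $p_0=o$ and let $p_1,\dots,p_m\in X$ be arbitrary. Put $f_l=d(\cdot,Np_l)$. No constant below depends on these points.

**Lemma 4.2.** For each $g\in G$ there is an index $i(g)$, depending only on $Ng$, such that
$$f_l(z)\ge f_l(go)+d(go,z)-C$$
for all $l$ and all $z\in gU_{i(g)}$ with $d(go,z)\le L/100$.

*Proof.* Put $x=go$ and $Q_l=\{q\in Np_l:d(x,q)\le f_l(x)+L/50\}$. Choose a maximal subset $Q_l'\subset Q_l$ whose distinct points have Gromov products at $x$ at most $L/10$. By (3.1) and Lemma 3.2(b), it has at most two points.

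A given $q'$ can satisfy $(z\cdot q')_x>C_0+\delta$ for points $z$ of at most one set $gU_i$. So there is $i$ for which this never happens with $q'\in\bigcup_lQ'_l$.

Let $z\in gU_i$ with $d(x,z)\le L/100$, and let $q\in Np_l$ be nearest to $z$. Then $q\in Q_l$. Either $q\in Q_l'$, or $(q\cdot q')_x>L/10$ for some $q'\in Q_l'$. In both cases $(z\cdot q)_x\le C_0+2\delta$, which gives the inequality. The inequality is $N$-invariant, so we can choose $i$ once for each coset. ∎

Call $h\in G$ a *successor* of $g$ if:

- **(S1)** $f_l(ho)\ge f_l(go)+d(go,ho)-C$ for all $l$;
- **(S2)** $(g^{-1}ho\cdot\omega)_o\ge D-C$ for some $\omega\in\Omega$;
- **(S3)** $d(go,ho)\le2n\sigma$.

**Proposition 4.3.** For a suitable $C$, and all $g\in G$ and $a\in S$, there is a path in $\bar G$ from $gu_{i(g)}$ to $gau_{i(ga)}$ all of whose vertices are images of successors of $g$.

*Proof.* It suffices to join $gu_{i(g)}$ to $gav_{i(ga)}$ in this way for every word $a$ of length $e\le1$. Indeed, the empty word at $ga$ then joins $gav_{i(ga)}$ to $gau_{i(ga)}$. The construction for the empty word uses only the points $\omega_i$ in (S2), so its vertices are also successors of $g$ after increasing $C$.

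Take the path of Lemma 4.1(b) for $i(g)$, $a$ and $i(ga)$, translate it by $g$, and call it $(z_s)$. Let $A$ be the corresponding axis. Put $x_s=z_so$ and $x=x_0=go$, and parametrize $A$ so that $d(x_s,A(sL_A/n))\le\Delta$.

The path $z_{e+T},\dots,z_{n-T}$ has the required endpoints in $\bar G$. We show that, for each of its vertices $z_s$, either $z_s$ or $z_{s-n}=r_A^{-1}z_s$ is a successor of $g$. Condition (S3) is clear.

Let $J=\lfloor nL/(200L_A)\rfloor$, and let $f$ be one of the functions $f_l$. By Lemma 4.2, applied at $g$ and at $ga$,
$$f(x_s)\ge f(x)+d(x,x_s)-C\qquad(-J\le s\le-T\ \text{ or }\ e+T\le s\le J).\tag{4.1}$$
Condition (S2) also holds for these $s$.

It remains to treat $J\le s\le n-J$. Both $(x_s\cdot x_J)_x$ and $(x_{s-n}\cdot x_{-J})_x$ are at least $L/200-O(\Delta)$. So $z_s$ and $z_{s-n}$ both satisfy (S2). It is therefore enough to prove
$$f(x_s)\ge f(x)+\min\{d(x,x_s),d(x,x_{s-n})\}-C.\tag{4.2}$$

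Let $q_0\in Np_l$ be nearest to $x$, and suppose it projects to $A(t)$. By (2.1) and (4.1) at $\pm J$,
$$|t\mp L/200|\ge|t|+L/200-O(\Delta)$$
for both signs. Hence $t=O(\Delta)$.

Let $q\in Np_l$ be nearest to $x_s$. Choose $j$ so that $q'=r_A^{-j}q$ satisfies $|\theta_A(q_0,q')|\le\frac12$. We claim that this angle is zero.

If $q'\ne q_0$, Lemma 3.1(d) gives $B\ne A$ with $|\theta_B(q_0,q')|\ge.96$. Each of $q_0$ and $q'$ is a nearest point of $Np_l$ to a point within $\Delta$ of $A$. By (3.1), $|\theta_B(A,q_0)|$ and $|\theta_B(A,q')|$ are at most $.53$. So both are at least $.43$, and (A2) proves the claim.

Thus $q$ projects to the parameter $jL_A+O(\Delta)$. If $j\le0$, both $[x_s,q]$ and $[x,x_J]$ pass within $O(\delta)$ of $y=A(L/400)$. Using (4.1),
$$f(y)\ge f(x_J)-d(y,x_J)\ge f(x)+d(x,y)-C,$$
$$f(x_s)\ge d(x_s,y)+f(y)-O(\delta)\ge f(x)+d(x,x_s)-C.$$
If $j\ge1$, use $x_{s-n}$, $r_A^{-1}q$, $x_{-J}$ and $A(-L/400)$ instead. This proves (4.2). ∎

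Fix $C\ge1$ as in the proposition, and take $D\ge102C$. By (S1) and (S2), passing to a successor moves a point by at least $100C$ and raises every $f_l$ by at least $1$. Lemma 7.1 will impose one more lower bound on $D$.

## 5. Connectivity

The letter $K$ now denotes constants that may depend on the quotient, but not on the points under discussion. When measuring distances we identify $g\in\bar G$ with $go$.

Fix a small $\epsilon>0$. For each $p\in\bar X$ there is a complete metric $\rho_p$ on $\bar X\cup Y$ that is uniformly comparable to $e^{-\epsilon\langle x,y\rangle_p}$ for $x\ne y$. Our statements do not depend on the visual metric, so take $\rho=\rho_o$.

Say that $\chi\in Y$ is *$K$-above* $g$ if
$$\rho_{p_l}(g,\chi)\le Ke^{-\epsilon f_l(g)}\qquad(0\le l\le m).$$
Then $\langle\chi,p_l\rangle_g$ is bounded. The triangle inequality gives $\langle x,p\rangle_o\le\langle g,p\rangle_o+\langle x,p\rangle_g$ for vertices $x$, so $\langle\chi,p_l\rangle_o$ exceeds $\langle g,p_l\rangle_o$ by at most a constant. By hyperbolicity there is $K'$ such that, for all $\zeta\in Y$ and all $s$,
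$$\langle g,\zeta\rangle_o\le s\ \text{ and }\ \langle p_l,\zeta\rangle_o>s+K'\quad\Longrightarrow\quad\langle\chi,\zeta\rangle_o\le s+K'.\tag{5.1}$$

Let $\Gamma$ be the Cayley graph of $\bar G$ with respect to $S$. Define a continuous map $\phi:\Gamma\to\Gamma$ by $\phi(g)=gu_{i(g)}$ on vertices, sending each edge to the path of Proposition 4.3.

**Lemma 5.1.** There is a continuous map $\Phi:\Gamma\to Y$ with $\Phi\circ\phi=\Phi$, such that the image of each edge is $K$-above its endpoints.

*Proof.* Let $t$ lie in an edge $e_0$. Choose edges $e_{j+1}\subset\phi(e_j)$ with $\phi^j(t)\in e_j$. Their initial vertices $g_j$ lift to a sequence in which each term is a successor of the preceding one. Therefore
$$\rho_{p_l}(g_j,g_{j+1})\le Ke^{-\epsilon(f_l(g_0)+j)}.$$
Summing shows that $g_j$ converges to a point $\Phi(t)\in Y$ that is $K$-above $g_0$. Other choices of edges change $g_j$ by a bounded amount, and so give the same limit.

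The edge $e_0$ is a finite union of closed intervals, each mapped by $\phi^j$ onto an edge. On each of them $\Phi$ oscillates by at most $Ke^{-\epsilon j}$. So $\Phi$ is continuous. ∎

**Proof of Theorem A(1).** Let $Z=\{\zeta_l\}$. Given a finite path in $\Gamma$, choose each $p_l$ very close to $\zeta_l$. By (5.1), the $\Phi$-image of the path avoids $Z$. In particular $Y\setminus Z\neq\emptyset$.

The endpoints of this image can be made arbitrarily close to any two given points of $Y$, because $K$ is independent of the $p_l$. So any two nonempty open subsets of $Y\setminus Z$ are joined by a path in $Y\setminus Z$. ∎

**Proof of Theorem A(2).** Let $R$ be the constant of bounded connectivity. Choose $R'\ge R$ such that any two distinct points of $Y$ are the ends of a uniform quasigeodesic $(g_j)_{j\in\mathbb Z}$, with $g_j\in\bar G$ and $\bar d(g_j,g_{j+1})\le R'$. Call a pair $(g,g')$ with $\bar d(g,g')\le R'$ a *gap*.

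*Claim.* For each gap $(g,g')$, the points $\Phi(g)$ and $\Phi(g')$ are joined by a path that is $K$-above $g$.

Let $b=\lceil R+R'+1\rceil$, $x=\phi^b(g)$ and $y=\phi^b(g')$. Then $\Phi(x)=\Phi(g)$, $\Phi(y)=\Phi(g')$ and $\bar d(x,y)\le R'+4bn\sigma$. Apply bounded connectivity to lifts of $x,y$ realizing this distance. We get a path $h_0,\dots,h_p$ in $\Gamma$ whose trace lies within $K$ of $g$, with $\bar d(x,h_0),\bar d(h_p,y)\le R$.

Map the middle third of $[0,1]$ to the $\Phi$-image of this path. Assign the gaps $(x,h_0)$ and $(h_p,y)$ to the outer thirds. Their entries lie within $K$ of $g$ and satisfy $f_l\ge f_l(g)+1$ for all $l$. Repeat the construction on these thirds, and continue.

In the metric $\rho_{p_l}$, everything placed inside an interval of generation $j$ lies within
$$K\sum_{i\ge j}e^{-\epsilon(f_l(g)+i)}$$
of its gap. By completeness, the construction extends to a continuous path on $[0,1]$. The case $j=0$ proves the claim.

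Now let $\xi\ne\eta$ lie in $Y\setminus Z$, and join them by a sequence $(g_j)$ as above. Put $s_l=\max\{\langle\xi,\zeta_l\rangle_o,\langle\eta,\zeta_l\rangle_o\}$. Thinness of the triangle $o,\xi,\eta$ gives
$$\langle g_j,\xi\rangle_o\ge\langle\xi,\eta\rangle_o-K,\qquad\langle g_j,\zeta_l\rangle_o\le s_l+K.$$
Choose $p_l$ close enough to $\zeta_l$ for (5.1) to apply. Concatenate the paths given by the claim for the gaps $(g_j,g_{j+1})$. These paths converge to $\xi$ and $\eta$ at the two ends, so we obtain a path from $\xi$ to $\eta$. Its points satisfy the same two inequalities with a larger $K$. These are the required estimates. ∎

## 6. Dimension

The lower bound in Theorem A(3) follows from part 1. Assume that $\nu=\max\{1,\operatorname{cdim}\partial X\}$ is finite. In this section all Gromov products are based at $o$. We will transfer covers of $\partial X$ to $Y$ through $F$, correcting them where the faces of $F$ are glued.

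### Comparing $F$ with $\bar X$

For a vertex of $\bar X$, let $\psi$ be the distance from $o$ to its representative in $F$. By Lemma 3.1(b) and (A3), $\psi$ changes by at most $L^+$ along an edge. Also $\bigl|\psi(u)-|u|\bigr|\le L^+$ for $u\in[o,y]$ with $y\in F$. So these geodesics project to uniform quasigeodesics, and the Morse lemma gives
$$\langle y,y'\rangle\ge(y\cdot y')/K-K\qquad(y,y'\in F).\tag{6.1}$$

Suppose $\Theta_A(y)\ge s\ge.1$. Then $[o,y]$ follows $A$ in the positive direction from distance about $|A|$ to distance about $|A|+sL_A$ from $o$. Hence
$$\begin{aligned}\Theta_A(y')\ge s&\ \Longrightarrow\ (y\cdot y')\ge|A|+sL_A-O(\Delta),\\ (y\cdot y')\ge|A|+sL_A&\ \Longrightarrow\ \Theta_A(y')\ge s-O(\Delta/L_A).\end{aligned}\tag{6.2}$$
The same holds for negative angles.

Say that $y$ is on the *positive* or *negative face* of $B\in\mathcal B$ if $\Theta_B(y)=\pm\frac12+O(\Delta/L_B)$. The implied constant will be enlarged only a bounded number of times. By (A3), $r_B$ carries the negative face to the positive face and changes Gromov products there by $O(\Delta)$. Points on opposite faces have product $|B|+O(\Delta)$.

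**Lemma 6.1.** Given positive integers $T_0$ and $P$, there is an integer $R\geq T_0+P$ with the following property. Let $y,y'\in F$ satisfy $\bar d(o,y)\ge R$ and $\bar d(y,y')\le P$. Then one of the following holds:

- $(y\cdot y')\ge T_0$;
- after possibly exchanging them, $y$ and $y'$ lie on the positive and negative faces of some $B\in\mathcal B$, and $(y\cdot r_By')\ge T_0$.

In the second case we call $\{y,y'\}$ a *$B$-pair*.

*Proof.* Put $W=(P+3)L^+$ and take $R>T_0+(P+1)W+P+1$. Let $y_0,\dots,y_p\in F$ represent a geodesic in $\bar X$ from $y$ to $y'$.

By Lemma 3.1(b), each step is an edge of $X$ or a *crossing* of some $B\in\mathcal B$. In a crossing, $y_i$ and $y_{i+1}$ lie on opposite faces of $B$, and $y_i$ is adjacent to $r_B^{\pm1}y_{i+1}$. The same lemma shows that no $A\ne B$ with $|A|\ge|B|$ has angle of size at least $.1$ at either end of the crossing.

There are at most $P$ crossings. So there is $M\in[T_0,T_0+PW]$ such that no crossed axis has $M<|B|<M+W$. Call a crossing *early* if $|B|\le M$.

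Every other step has Gromov product at least $M+W-O(\Delta)$. The ends of a run of such steps therefore have product at least $M+2L^+$. If there is no early crossing, we are done.

Suppose two consecutive early crossings involve different axes. By (6.2), both ends of the run between them lie on faces of both axes. This contradicts the property of crossings noted above, applied to the axis nearer to $o$.

So all early crossings involve one axis $B$, and by (6.2) every $y_i$ lies on a face of $B$. Apply $r_B$ to those on the negative face. All consecutive products are now at least $M+W-O(\Delta)$, so the new endpoints have product at least $M+2L^+$. This gives the first alternative if $y,y'$ lie on the same face, and the second otherwise. ∎

### The colouring

By coboundedness, each $y\in X$ has a point $\xi_y\in\partial X$ with $|y|-(y\cdot\xi_y)$ uniformly bounded. Pull back the covers in the definition of capacity dimension by $y\mapsto\xi_y$. For every large $T$, this colours the vertices with $|y|\ge T+\Delta$ by $0,\dots,\nu$ so that:

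> In a monochromatic sequence whose consecutive products are at least $T$, all products are at least $T-\Delta$.

Call this the *depth $T$ colouring*.

For $\xi\in Y$ and an integer $R$, choose $y_\xi\in F$ with $\bar d(o,y_\xi)=R$ and $\langle y_\xi,\xi\rangle\ge R-K$. There is $P$, independent of $R$, such that $\langle\xi,\eta\rangle\ge R$ implies $\bar d(y_\xi,y_\eta)\le P$.

Fix a large $T$, and take $R$ from Lemma 6.1 with $T_0=\lceil T+3L^+\rceil$. Put $\Sigma=\{y\in F:\bar d(o,y)=R\}$. Call two points of $\Sigma$ *neighbours* if their $\bar d$-distance is at most $P$. From now on, $B$-pairs are pairs of neighbours.

Call $B\in\mathcal B$, and any $B$-pair,

- *shallow* if $|B|\le T-L_B/3$;
- *critical* if $T-L_B/3<|B|\le T+L/100$.

Any pair of neighbours that is neither shallow nor critical has product at least $T+L/200$. We need four observations.

**(i)** *If $y$ belongs to a $B$-pair, then no $A\ne B$ with $|B|\le|A|\le T+L^+$ has $|\Theta_A(y)|\ge.2$.*

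Translate the other member by $r_B^{\pm1}$ to get $y''\in H_B$ with $(y\cdot y'')\ge T_0-O(\Delta)$. If such an $A$ existed, then $|\Theta_A(y'')|\ge.19$ by (6.2). So (A4) would give $\Theta_B(y'')=\Theta_B(A)=\Theta_B(y)\in I$.

**(ii)** *Suppose $A$ is critical and $|\Theta_A(y)|\ge.39$. If $B\ne A$, $|B|\ge|A|$ and $|\Theta_B(y)|\ge.02$, then $|B|>T+L/20$.*

This follows from the distance estimate in (A4).

For critical $A$, define two *plugs* $\Pi_A^\pm=\{y\in\Sigma:\pm\Theta_A(y)\ge.4\}$. They are pairwise disjoint by (ii). By (i) and (ii), they contain no member of a shallow pair. By (6.2), two points of one plug have product at least $T+L/20$.

**(iii)** *Neighbours in different plugs lie in $\Pi_A^+$ and $\Pi_A^-$ for the same $A$.*

Let $y\in\Pi_A^\pm$, and let $y'$ be a neighbour that lies in a plug and does not form an $A$-pair with $y$. If $(y\cdot y')\ge T_0$, then $\pm\Theta_A(y')\ge.39$ by (6.2). Otherwise they form a $B$-pair with $B\ne A$, and $|B|>|A|$ by (i). Then (A4) and (A2) give $\Theta_A(y')=\Theta_A(B)=\Theta_A(y)$. In both cases (ii) shows that the plug containing $y'$ is $\Pi_A^\pm$.

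**(iv)** *If members $y,y'$ of shallow pairs satisfy $(y\cdot y')\ge T-L/20$, then their pairs have the same axis, and $y,y'$ lie on the same face of it.*

Let the axes be $B,B'$. The product is at least $|B|+L_B/4$, and likewise for $B'$. By (6.2), both points have angle of size at least $.24$ at both axes, with matching signs. Now (i) gives $B=B'$.

Let $Q$ be the set of $y\in\Sigma$ that have product at least $T-L/50$ with the positive member of some shallow pair. It contains all positive members of shallow pairs and, by (iv), no negative member. Colour $\Sigma$ as follows.

- Each $\Pi_A^+$ gets colour $0$, and each $\Pi_A^-$ gets colour $1$. This uses $\nu\ge1$.
- The other points of $Q$ get the depth $T$ colouring.
- The remaining points get the depth $T-L/100$ colouring.

**Lemma 6.2.** The ends $y,y'$ of any monochromatic chain of neighbours satisfy $\langle y,y'\rangle\ge T/K-K$, with $K$ independent of $T$.

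*Proof.* No step is a critical pair, because the members of such a pair have different colours. By (iii), each maximal subchain of plug points lies in a single plug. The steps entering and leaving it have product at least $T+L/200$. Delete these subchains. Each step of the resulting sequence is a shallow pair or has product at least $T$.

Consider a maximal subchain of this sequence lying in $Q$. It has no shallow step, so all its products are at least $T-\Delta$. Let $x,x'$ be its first and last points, and suppose it is preceded by $u$ and followed by $u'$. We claim that $(u\cdot u')\ge T-O(\Delta)$.

This is clear if neither $\{u,x\}$ nor $\{x',u'\}$ is shallow. Suppose, say, that $\{u,x\}$ is a shallow $B$-pair. Then $x$ is its positive member. The pair $\{x',u'\}$ must be shallow too, since otherwise $(x\cdot u')\ge T-O(\Delta)$ and $u'\in Q$. By (iv) it is also a $B$-pair. So $(r_Bu\cdot r_Bu')\ge T-O(\Delta)$, and the claim follows.

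Delete the subchains in $Q$ as well. What remains has consecutive products at least $T-L/100$, and is monochromatic for the colouring of that depth. So all its products are at least $T-L$.

At most four subchains were deleted from the ends. Thus $y$ and $y'$ are linked by a bounded number of pairs, each of which is a pair of neighbours or has product at least $T-L$. Apply (6.1) and hyperbolicity of $\bar X$. ∎

**Proof of Theorem A(3).** Give $\xi\in Y$ the colour of $y_\xi$. Consider the equivalence relation generated by having the same colour and $\langle\xi,\eta\rangle\ge R$. By Lemma 6.2, the diameters of its classes tend uniformly to zero as $T\to\infty$. Distinct classes of one colour are at least $e^{-\epsilon R}/K$ apart.

Small open neighbourhoods of the classes therefore form a cover of multiplicity at most $\nu+1$, with small mesh and positive Lebesgue number. So there is a sequence of such covers, each refining the preceding one, with mesh tending to zero. By Vopěnka's theorem [En, §4.2], a metric space with such a sequence has dimension at most $\nu$. ∎

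## 7. The Nöbeling curve

A one-dimensional, connected, locally path-connected Polish space is the Nöbeling curve if it has the *locally finite 1-discs property* ([KLT]; see [HP, Theorem 2.1]). This property asks the following. For every open cover $\mathcal U$ and every sequence of paths $\beta_j$, there are paths $\beta_j'$ that are pointwise $\mathcal U$-close to $\beta_j$ and whose images form a locally finite family.

The space $Y$ is complete and separable. Under the hypotheses of part 4, it is connected and locally path-connected by part 2. So only the discs property remains. Take all $p_l=o$, and write $f=\bar d(o,\cdot)$.

**Lemma 7.1.** Suppose $D$ is large enough, independently of $n$. Let $t_j\in\Gamma$ lie in edges with pairwise distinct initial vertices $g_j$, where $f(g_j)$ is bounded. Then $\Phi(t_j)$ has no convergent subsequence.

*Proof.* Suppose $\Phi(t_j)\to\xi$. Pass to a subsequence on which $f(g_j)=r$ is constant, and lift $g_j$ to $G$ so that $|g_jo|=r$.

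Lift the sequence defining $\Phi(t_j)$ to a sequence of successors $g_j=h_0,h_1,\dots$. Let $\tau_j$ be the concatenation of geodesics through $o,h_0o,h_1o,\dots$. On each segment $f$ increases by at least its length minus $C$. All segments but the first have length at least $100C$. Since $f$ is $1$-Lipschitz,
$$f(\tau_j(t))-f(\tau_j(s))\ge.99(t-s)-2C\qquad(s\le t).\tag{7.1}$$
So $\tau_j$ and its image in $\bar X$ are quasigeodesics, with constants independent of $D$ and $n$.

Every $y\in\tau_j$ is $.6$-reduced. Otherwise $\tau_j$ would have a subpath of length at least $.6L_A-O(\Delta)$ whose ends are at most $.4L_A+O(\Delta)$ apart in $\bar X$, contrary to (7.1). Also $|y|-f(y)\le.01|y|+2C$.

Pass to a subsequence on which (S2) holds for $g_j,h_1$ with the same $\omega$. This is the attracting point of one of finitely many fixed conjugates $\gamma'$ of $\gamma$. Suppose $e>0$ and $D\ge|\gamma'^eo|+C$. Then $g_jo$ and $g_j\gamma'^eo$ lie near $\tau_j$, at distances approximately $r$ and $r+|\gamma'^eo|$ from $o$. All errors here are independent of $e$, $D$ and $n$.

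Consequently there is $C'$, also independent of $e,D,n$, with this property: if points of $\tau_i$ and $\tau_j$ have Gromov product at $o$ at least $T_1=r+D+C'$, then $g_i^{-1}g_j$ moves both $o$ and $\gamma'^eo$ by at most $C'$. By WPD, choose $e$ so that only finitely many elements do this. Then choose $D$ large enough for all the conjugates $\gamma'$.

Take $p$ far along a quasigeodesic ray to $\xi$. For all large $j$ there is $y_j\in\tau_j$ with $\bar d(y_j,p)\le K$, where $K$ is independent of $p$. No infinite set of the $y_j$ has all its products at least $T_1$. Products are half-integers, so Ramsey's theorem gives three of them whose pairwise products are equal and less than $T_1$.

By Lemma 3.2(c), there are $.7$-reduced points $q_j\in Np$ with $d(y_j,q_j)\le.03|y_j|+K$. If $p$ is far enough out, $(y_j\cdot q_j)_o$ is much larger than $T_1$. So the three corresponding $q_j$ are distinct, and their pairwise products agree up to $O(\delta)$. This contradicts Lemma 3.2(b). ∎

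**Proof of Theorem A(4).** First, $\bar G\curvearrowright\bar X$ is connected at infinity. Indeed, lift a geodesic to $X$. By Lemma 3.1(d), its $R$-neighbourhood meets each $N$-orbit in a finite set. Since $N$ acts freely, only finitely many lifts of a given finite subset of $\bar G$ need to be avoided.

Given $\mathcal U$, choose a $1$-Lipschitz function $\varrho:Y\to(0,1]$ such that each ball $B(\xi,\varrho(\xi))$ lies in a member of $\mathcal U$. Exhaust $\bar G$ by increasing finite sets $E_j$, and fix a small $\varepsilon_0>0$.

Subdivide $\beta_j$ at finitely many points $\xi_i$, so that the piece from $\xi_i$ to $\xi_{i+1}$ has diameter at most $\varepsilon_0\varrho(\xi_i)$. By connectivity at infinity, we can choose $b_i\in\bar G\setminus E_j$ near a ray to $\xi_i$, with $e^{-\epsilon f(b_i)}$ uniformly comparable to $\varepsilon_0\varrho(\xi_i)$. Then $\eta_i=\Phi(b_i)$ lies within $K\varepsilon_0\varrho(\xi_i)$ of $\xi_i$.

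If $\eta_i\ne\eta_{i+1}$, join them as follows. Choose vertices $x,y$ very close to $\eta_i,\eta_{i+1}$. Take a path in $\bar G\setminus E_j$ that follows $[x,y]$, and apply $\Phi$. By part 2, the ends of the image can be joined to $\eta_i$ and $\eta_{i+1}$ by paths of diameter at most $\min\{1/j,\varepsilon_0\varrho(\xi_i)\}$. If $\eta_i=\eta_{i+1}$, use a constant path.

The resulting piece lies within $K\varepsilon_0\varrho(\xi_i)$ of $\xi_i$. By thinness of the triangle $o,x,y$, the $\Phi$-image of an edge at a vertex $g$ of the chosen path lies within
$$Ke^{-\epsilon f(g)}+1/j\tag{7.2}$$
of $\{\eta_i,\eta_{i+1}\}$. Let $\beta_j'$ be the concatenation of these pieces, parametrized on the same subintervals as $\beta_j$. If $K\varepsilon_0<\frac12$, it is $\mathcal U$-close to $\beta_j$.

Suppose the family is not locally finite. Then, along a subsequence, points $\chi_j\in\beta_j'$ converge. Let $i=i(j)$ index the piece containing $\chi_j$. Since $\varrho(\chi_j)\le\frac32\varrho(\xi_i)$, the numbers $\varrho(\xi_i)$ are bounded away from zero. So $f(b_i)$ and $f(b_{i+1})$ are bounded.

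By Lemma 7.1, $\rho(\chi_j,\{\eta_i,\eta_{i+1}\})$ is eventually bounded away from zero. Hence, for large $j$, the point $\chi_j$ lies in the image of an edge with initial vertex $g_j\notin E_j$. By (7.2), $f(g_j)$ is bounded. This contradicts Lemma 7.1. ∎

**Hierarchical examples and Corollary C.** The dense unbounded domains property of [CT] provides, along each geodesic $[x,y]$, a chain of unbounded domains $W_1\perp W_2\perp\cdots\perp W_s$. Their locations in $X$ lie uniformly near the geodesic, starting near $x$ and ending near $y$. This implies connectivity at infinity, as follows.

Given a finite set $E\subset G$, choose $q_i\in W_i$ far from the projection of $E$. Partial realization gives elements $g_0,\dots,g_s$ such that $g_{i-1}$ and $g_i$ both project near $q_i$ in $W_i$ and near the location of $W_i$ in $X$. A hierarchy path from $g_{i-1}$ to $g_i$ [BHS, Theorem 6.11] projects to uniform unparametrized quasigeodesics, so it keeps both properties. It therefore avoids $E$ and has trace near $[x,y]$.

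Thus part 4 applies to the actions in the Nöbeling theorem of [CT]. It also applies to mapping class groups, using the annuli around the curves of a geodesic. Bestvina and Bromberg [BB] prove that $\operatorname{cdim}\partial X\le p-4$ for the $p$-punctured sphere. Corollary C follows. ∎

## 8. Proof of Theorem B

### The action

Let $V$ be the free group on $a$, $b$ and symbols $c_{l,j}$ with $1\le j\le l$. Put $c_{l,0}=b^lab^{-l}$ for $l\geq1$. The elements $c_{l,j}$ with $0\le j<l$ freely generate a subgroup $E$. Form the HNN extension
$$H=\langle V,t\mid t^{-1}c_{l,j}t=c_{l,j+1}\quad(0\le j<l)\rangle .$$
Eliminating $c_{l,j}=t^{-j}b^lab^{-l}t^j$ shows that $H$ is free on $a,b,t$.

Let $G=H*\langle u\rangle$. Let $X$ be its Bass–Serre tree with vertex group $V$ and stable letters $t,u$, and let $o$ be the vertex $V$. The edge $[o,to]$ has stabilizer $E$. The $u$-edges have trivial stabilizers, so $u$ is WPD. The elements $t$ and $u$ are independent loxodromics. We take the $\alpha_i$ to be the usual axes in the tree $X$.

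Collapsing all edges other than the $u$-edges, in $X$ or in the Cayley tree of $G$, gives the same tree $X'$. So $[o,go]$ and $[1,g]$ cross the same $u$-edges. Likewise, the axes of $r_A$ in the two trees have the same $u$-edges.

Apply (W1) to $X'$. For each relator, the number of $u$-edges in $[o,z_so]$ is $\ell's+o(n)$ uniformly for $0\le s\le n$, with $\ell'>0$. Lemma 4.1(a) applies to each of the $k$ relators. Together these show that a.a.s.
$$\text{every segment of length $.4L$ in an axis contains a $u$-edge.}\tag{8.1}$$
Fix a quotient with this property, and suppose that $Y$ is linearly connected. Let $M$ be a large integer. Constants $K$ will not depend on $M$.

### A path near infinity

Consider the rays from $o$ through the points $t^Mu^io$ and through the points $c_{M,0}t^Mu^io$, for $i\ge0$. Both pass through $t^Mo$, since $c_{M,0}t^M=t^Mc_{M,M}$.

An axis $A$ shares length at most $\Delta+1$ with the line of any conjugate $g$ of $t$ or $u$. Otherwise Lemma 2.1 would force $g\in\langle r_A\rangle$, although $g$ has translation length one. So all points of the two rays are $.1$-reduced. By Lemma 3.1(d), each is the only $.7$-reduced point of its orbit. By (3.1), the rays project to geodesic rays in $\bar X$.

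Linear connectivity joins their endpoints by a path whose points $\chi$ satisfy $\langle\chi,t^Mo\rangle_o\ge M-K$. Subdivide this path finely, approximate the subdivision points by vertices, and join consecutive vertices by geodesics. We obtain an edge path between the two rays whose vertices $y$ satisfy
$$\bar d(o,y)>M,\qquad\langle y,t^Mo\rangle_o\ge M-K.$$

The stabilizer of $o$ in $\bar G$ is the image of $V$. So this edge path is traced by a sequence $g_0,\dots,g_p$ in $\bar G$, from $t^Mu^i$ to $c_{M,0}t^Mu^i$ for some $i>0$, with steps
$$\tau_s\in\{a,b,t,u,c_{l,j}\}^{\pm1}.$$
Lift each $g_s$ to $G$ with $|g_so|$ minimal. The first and last lifts are $t^Mu^i$ and $c_{M,0}t^Mu^i$.

The geodesic $[o,g_so]$ projects to a geodesic, so it contains a point $y$ with $|y|=\bar d(o,y)$ and $\bar d(y,t^Mo)\le K$. By Lemma 3.2(c) and the uniqueness just noted, $d(y,t^Mo)\le7K$. So for large $M$, the geodesic $[o,g_so]$ contains $[o,t^{\lfloor M/2\rfloor}o]$.

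### Projecting to $H$

Let $\pi(g)\in H$ be the longest prefix of the reduced word $g$ that does not involve $u^{\pm1}$. This is the projection of the Cayley tree of $G$ onto that of $H$. The preceding paragraph gives
$$[o,t^{\lfloor M/2\rfloor}o]\subset[o,\pi(g_s)o].\tag{8.2}$$
Consider the sequence
$$\pi(g_0),\ \pi(g_0\tau_0),\ \pi(g_1),\ \pi(g_1\tau_1),\ \dots,\ \pi(g_p),$$
which runs from $t^M$ to $b^Mab^{-M}t^M$. The step from $\pi(g_s)$ to $\pi(g_s\tau_s)$ is trivial unless $g_s,\tau_s\in H$.

The step from $\pi(g_s\tau_s)$ to $\pi(g_{s+1})$ has word length at most $K$. To see this, suppose $g_s\tau_s\ne g_{s+1}$. Their orbit points are distinct $.52$-reduced points of one $N$-orbit. By Lemma 3.1(d), both have angle of size at least $.44$ at some axis $A$. By (8.1), the geodesics from $o$ to both points contain $u$-edges of $A$.

So both values of $\pi$ lie in the projection of the axis of $r_A$ in the Cayley tree. This projection is a point or a segment of that axis without $u$-edges. Its length is therefore at most the word length of a relator.

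Some step of our sequence crosses the edge $[b^M,b^Ma]$ of the Cayley tree of $H$. Each step has an endpoint $\pi(g_s)$. Since $b^Mo=o$, (8.2) shows that this endpoint is at word distance at least $\lfloor M/2\rfloor$ from $b^M$. For large $M$, the crossing step must therefore go from some $g_s\in H$ to $g_sc_{l,j}^{\pm1}$.

The word $c_{l,j}=t^{-j}b^lab^{-l}t^j$ contains only one letter $a$. Hence one endpoint of this step is $b^{M-l}t^j$, and
$$g_so=b^{M-l}t^jo .$$
It follows that $l\ge j=|g_so|>M$. By (8.2), $b^{M-l}$ fixes the edge $[o,to]$, so it lies in $E$. But every generator of $E$ has exponent sum zero in $b$, and $M-l\ne0$. This contradiction proves Theorem B. ∎
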